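\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ls}{\lesssim}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\rad}{rad}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title[Exact Gevrey regularity for supercritical SQG]{On the exact local Gevrey regularity of the supercritical SQG equation in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gevrey class, at every point, of solutions of the surface quasi-geostrophic equation with dissipation $\La^\ka$, $0<\ka<1$, and data in a critical Besov space. For $1\le s<1/\ka$, the solution is Gevrey of order $s$ near a particle at a positive time if and only if the datum is Gevrey of order $s$ near the initial position of that particle. In particular, the analytic singular support is transported exactly by the flow. Order $1/\ka$ is gained everywhere, and wherever the datum is not already of this order, the local Gevrey radius is asymptotic to $t$. We also prove the smoothing estimate with weight $e^{\la t\La^\ka}$, for every $\la<1$, in $\dot B^{1+2/p-\ka}_{p,q}$ for all $1\le p,q\le\infty$. When $q=\infty$ the high frequencies of the datum are assumed small, and the radius is determined up to a factor close to one. The proofs compare derivatives of all orders with explicit barriers.
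\end{abstract}

\maketitle

\section{Introduction}

We study the dissipative surface quasi-geostrophic (SQG) equation on $\R^2$,
\begin{equation}\label{qg}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta+\La^\ka\theta=0,\\
u=R^\perp\theta=(-R_2\theta,R_1\theta),\\
\theta(0,x)=\theta_0(x),
\end{cases}
\end{equation}
where $\La=(-\Delta)^{1/2}$ and $R_1,R_2$ are the Riesz transforms. The sign of the transport term can be reversed by changing $\theta$ to $-\theta$.

The equation is called subcritical, critical or supercritical according as $\ka>1$, $\ka=1$ or $\ka<1$. Its inviscid version was studied by Constantin, Majda and Tabak \cite{CMT} as a model for the three-dimensional Euler equations. Smooth solutions are global when $\ka\ge1$; for the critical case see \cite{CV,KNV}. In this paper $0<\ka<1$. The Besov spaces invariant under the scaling of \eqref{qg} are then $\dot B^\si_{p,q}$, with
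\[
\si=\si_p:=1+2/p-\ka .
\]
Local well-posedness at this regularity, and global well-posedness for small data, go back to Miura \cite{Mi} for $p=q=2$, Chen, Miao and Zhang \cite{CMZ} for $2\le p<\infty$, Hmidi and Keraani \cite{HK} for $q=1$, and Wang and Zhang \cite{WZ} for $p=\infty$.

Gevrey smoothing for these solutions has been studied by the method of Foias and Temam \cite{FT}. After the work of Biswas \cite{B} in Sobolev spaces, Biswas, Martinez and Silva \cite{BMS} bounded $e^{\la t^{\alpha/\ka}\La^\alpha}\theta(t)$ in Besov norms for $\alpha<\ka$, small $\la$ and $2\le p<\infty$. The strongest result we know is due to Li \cite{Li}, who reached $\alpha=\ka$. He bounds $e^{\la t\La^\ka}\theta(t)$ in $H^{2-\ka}$ for all $\la<1$, and in the inhomogeneous spaces $B^\si_{p,q}$ for $1\le p,q<\infty$, where his theorem is stated with $\la=1/2$. These estimates are global in space. They are optimal in the sense that they match the linear semigroup, but they do not say where a given solution is more regular, or whether it can be.

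We answer these questions for every datum and at every point. Theorem \ref{thm1} first extends the smoothing estimate to homogeneous spaces and to the endpoints $p=\infty$ and $q=\infty$. Theorem \ref{thm2}, the main result, shows that local Gevrey regularity of any order below $1/\ka$, including analyticity, is neither created nor destroyed along particle paths. Theorem \ref{thm3} locates the radius at the order $1/\ka$. For the Euler equations, propagation of local analyticity along particle paths is a classical result of Alinhac and M\'etivier \cite{AM} and Le Bail \cite{LB}. Equation \eqref{qg} presents two further difficulties. It is irreversible, and for critical data $\|\nabla u(t)\|_\infty$ need not be integrable at $t=0$.

We compare $|\nabla^n\theta|$, for all $n$ at once, with barriers that blow up on the boundary of a shrinking cone. At a first contact of high order, the derivative in question is close to a plane cosine wave, by a variant of Roe's characterization of the sine \cite{Roe}. This determines the dissipative term from both sides, with the sharp constant, and lets us argue backward in time down to $t=0$. First-contact arguments for SQG are familiar from \cite{KNV,CVi}. The nested domains come from Morrey and Nirenberg \cite{MN}, and were used for a nonlocal operator in \cite{DFSS}. We also use Tao's frequency envelopes \cite{Tao}. For analyticity in $L^\infty$-based spaces when $\ka=1$, see Iwabuchi \cite{Iw}.

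Section \ref{s:not} fixes notation and Section \ref{s:res} states the theorems. Sections \ref{s:pre} and \ref{s:pt} contain the basic estimates. Theorem \ref{thm1} is proved in Section \ref{s:one}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{s:two}. Uniqueness is treated in the Appendix.

\section{Notation}\label{s:not}

Unless stated otherwise, $C$, $c$ and implicit constants depend only on $\ka$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We set
\[
|\nabla^nf(x)|=\sup|\partial_{e_1}\cdots\partial_{e_n}f(x)|,\qquad \|\nabla^nf\|_p=\sup\|\partial_{e_1}\cdots\partial_{e_n}f\|_p,
\]
the suprema being over unit vectors. By Banach's theorem on symmetric multilinear forms \cite{Ba}, both are attained with $e_1=\dots=e_n$.

\subsection{Littlewood--Paley blocks and related inequalities}
Let $\psi$ be a radial function of Gevrey order $1/\ka$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_j=\psi(2^{-j}D)$ and $\Delta_j=S_j-S_{j-1}$. We use Bernstein's inequalities freely. Splitting $f$, $g$ and $u$ at frequency $2^{j-3}$ gives the following standard bounds (cf. \cite[Ch.~2]{BCD}), for $1\le p\le\infty$ and $\nabla\cdot u=0$:
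\begin{align}
\|\Delta_j(fg)\|_p&\ls\sum_{k\ge j-3}\big(\|f\|_\infty\|\Delta_kg\|_p+\|g\|_\infty\|\Delta_kf\|_p\big),\label{prod}\\
\|[\Delta_j,u\cdot\nabla]g\|_p&\ls\sum_{|k-j|\le3}\big(\|\nabla S_{j-3}u\|_\infty\|\Delta_kg\|_p+\|\nabla S_{j+6}g\|_\infty\|\Delta_ku\|_p\big)\label{comm}\\
&\qquad+2^j\sum_{k\ge j-3}\|\Delta_ku\|_\infty\sum_{k\ge j-3}\|\Delta_kg\|_p .\notag
\end{align}

For a smooth nonzero $g$ that decays at infinity, let $\Phi$ be its norming functional on $L^p$. Thus $\Phi(f)=\|g\|_p^{1-p}\int|g|^{p-1}(\operatorname{sgn}g)f$ if $p<\infty$, and $\Phi(f)=\pm f(x_0)$ at a maximum point of $|g|$ if $p=\infty$. Then $\Phi(g)=\|g\|_p$, and $\Phi(u\cdot\nabla g)=0$ for bounded divergence-free $u$.

\begin{lem}[{\cite[Lemma 2.1]{Li}; see also \cite{CMZ,WZ}}]\label{l:bern}
If $1\le p\le\infty$ and $g=\Delta_jf$, then $\Phi(\La^\ka g)\ge c2^{j\ka}\|g\|_p$, where $c>0$ depends only on $\ka$.
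\end{lem}

\subsection{Besov spaces and solutions}
The norm of $\dot B^s_{p,q}$ is the $\ell^q(\Z)$ norm of $2^{js}\|\Delta_jf\|_p$. Every critical space $\dot B^\si_{p,q}$ embeds in $\dot B^{1-\ka}_{\infty,q}\subset\dot B^{1-\ka}_{\infty,\infty}$. We identify the last space with the functions, modulo constants, for which
\[
[f]:=\sup_{z\ne0}|z|^{\ka-1}\|f(\cdot+z)-f\|_\infty<\infty.
\]
For such $f$, both $R^\perp f$ and $\La^\ka f$ are defined up to constants, by replacing the kernel $\cK(x-y)$ with $\cK(x-y)-\cK(-y)$ for large $|y|$. We fix the constants by requiring zero average against a given $\varphi\in C_c^\infty$ with $\int\varphi=1$. Any other convention, including the usual one for decaying data, replaces $\theta$ by $\theta(t,x+y(t))+c(t)$ and affects none of our statements.

A \emph{solution} on $[0,T^*)$ is a continuous distributional solution of \eqref{qg} such that $[\theta(t)]$ is locally bounded on $[0,T^*)$ and $\|\nabla\theta(t)\|_\infty$ is locally bounded on $(0,T^*)$. Its velocity is continuous and is $O(\langle x\rangle^{1-\ka})$. A \emph{particle path} is a $C^1$ curve $x:[0,T^*)\to\R^2$ with $\dot x=u(t,x)$. Every point of $[0,T^*)\times\R^2$ lies on such a path.

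\subsection{Gevrey classes and related spaces}
A \emph{weight} of exponent $P$ is a nondecreasing sequence $\nu=(\nu_n)_{n\ge1}$ such that $\nu_1=1$ and $n^{3-P}\nu_n$ is nonincreasing. We put $m_0=1$ and
\[
\mu_n=\frac{n^3\nu_n}{(n+1)^2},\qquad m_n=\mu_1\cdots\mu_n=\frac{n!}{(n+1)^2}\,\nu_1\cdots\nu_n .
\]
Note that $n\nu_n/4\le\mu_n\le n\nu_n$ and that $n^{-P}\mu_n$ is nonincreasing. We say that $f\in\cC^\nu$ \emph{near} $x$ if, for some $K$, we have $|\nabla^nf|\le K^nm_n$ for all $n\ge1$ on a neighborhood of $x$. The weight $\nu_n=n^{s-1}$ gives the Gevrey class $G^s$, and $G^1$ is the analytic class. For $s=1/\ka$ we write
\[
M_n=n!^{1/\ka}(n+1)^{-2}
\]
in place of $m_n$. The \emph{local Gevrey radius} $\rad(f,x)$ is the supremum of those $\rho>0$ for which $|\nabla^nf|\le KM_n(\ka\rho)^{-n/\ka}$ for all $n\ge1$, for some $K$ and on some neighborhood of $x$. The normalization corresponds to the multiplier $e^{-\rho|\xi|^\ka}$, because $\sup_\xi|\xi|^ne^{-\rho|\xi|^\ka}=(n/e)^{n/\ka}(\ka\rho)^{-n/\ka}$.

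For real $N\ge1$, the weight $\nu^N_n=\nu_n\max(1,n/N)^{1/\ka}$ has exponent $P+1/\ka$, independently of $N$. We denote the associated sequences by $m_n^N$ and $M_n^N$. They satisfy
\begin{equation}\label{tailmod}
m^N_n=m_n\quad\text{for }n\le N,\qquad (m_n^N/M_n)^{1/n}\to\infty\quad\text{as }n\to\infty .
\end{equation}

\section{Main Results}\label{s:res}

Fix $0<\ka<1$ and $0<\la<1$. The next three theorems hold for a suitable $\ep_0=\ep_0(\ka,\la)>0$.

\begin{thm}\label{thm1}
Let $1\le p,q\le\infty$ and $\theta_0\in\dot B^\si_{p,q}(\R^2)$. If $q=\infty$, assume that
\begin{equation}\label{tail}
\limsup_{j\to+\infty}2^{j(1-\ka)}\|\Delta_j\theta_0\|_\infty<\ep_0 .
\end{equation}
Then \eqref{qg} has a unique solution, defined on a maximal interval $[0,T^*)$. There is $T>0$ such that, for every $\beta\ge0$,
\begin{equation}\label{main}
\sup_{0<t\le T}t^{\beta/\ka}\|e^{\la t\La^\ka}\theta(t)\|_{\dot B^{\si+\beta}_{p,q}}\le C(\ka,\la,\beta)\|\theta_0\|_{\dot B^\si_{p,q}} .
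\end{equation}
If $p,q<\infty$, then $\theta\in C([0,T];\dot B^\si_{p,q})$. If $\|\theta_0\|_{\dot B^{1-\ka}_{\infty,\infty}}<\ep_0$, then $T^*=\infty$ and every $T$ is admissible.
\end{thm}

When $q<\infty$ the left side of \eqref{tail} vanishes, so there is no restriction on the datum.

\begin{thm}\label{thm2}
Let $\theta$ be as in Theorem \ref{thm1}, let $x(\cdot)$ be a particle path, and let $0<t<T^*$. Then $\theta(t)\in G^{1/\ka}$ near every point, and for every $1\le s<1/\ka$,
\[
\theta(t)\in G^s\text{ near }x(t)\quad\Longleftrightarrow\quad\theta_0\in G^s\text{ near }x(0).
\]
The equivalence also holds with $G^s$ replaced by $\cC^\nu$, for any weight with $\nu_n=o(n^{1/\ka-1})$.
\end{thm}

Let $\mathfrak s(f,x)\in[1,\infty]$ be the infimum of the $s\ge1$ for which $f\in G^s$ near $x$. Theorem \ref{thm2} gives
\[
\mathfrak s(\theta(t),x(t))=\min\{\mathfrak s(\theta_0,x(0)),\,1/\ka\}.
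\]
For example, a compactly supported datum gives a solution that is real analytic outside the transported support, however rough the datum is on its support. A nowhere analytic datum gives a nowhere analytic solution.

\begin{thm}\label{thm3}
Let $\theta$ and $T$ be as in Theorem \ref{thm1}, and let $x(\cdot)$ be a particle path. If $\theta_0$ is not in $G^{1/\ka}$ near $x(0)$, then
\[
\la t\le\rad(\theta(t),x(t))\le t/\la\qquad(0<t\le T).
\]
In particular, if $q<\infty$, then $\rad(\theta(t),x(t))/t\to1$ as $t\to0$.
\end{thm}

We do not treat $\la=1$, nor data with $q=\infty$ that violate \eqref{tail}. The theorem of \cite{BMS} is stated for such data, but the large-data argument there uses the density of the Schwartz class, which requires $q<\infty$.

\section{Preliminary estimates}\label{s:pre}

Write $\D=\partial_t+u\cdot\nabla$. For a unit vector $e$, the function $g=\partial_e^n\theta$ satisfies
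\begin{equation}\label{geq}
\D g+\La^\ka g=-\cN,\qquad \cN=\sum_{k=1}^n\binom nk\partial_e^ku\cdot\nabla\partial_e^{n-k}\theta .
\end{equation}
The sum will be controlled by the following properties of weights.

\begin{lem}\label{l:w}
Let $\nu$ be a weight of exponent $P$.
\begin{enumerate}
\item[(i)] $m_{n-k}\mu_n^k\le e^{Pk}m_n$ for $0\le k\le n$.
\item[(ii)] $m_k\mu_n^{n-k}\le(1-k_0/n)^{-Pk_0}m_n$ for $|k-n|\le k_0<n$.
\item[(iii)] $\sum_{k=1}^n\binom nkm_km_{n+1-k}\le Cnm_n$.
\item[(iv)] If $1\le k\le n$ and $i=\min(k,n+1-k)$, then
\[
\binom nkM_iM^N_{n+1-i}\le4ni^{-2}(2/3)^{(i-1)(1/\ka-1)}M_n^N .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from $\mu_n/\mu_j\le(n/j)^P$ for $j\le n$, together with $n!/(n-k)!\ge(n/e)^k$. For the other two parts, the definition of $m_n$ gives
\[
\binom nk\frac{m_km_{n+1-k}}{m_n}=\frac{(n+1-k)(n+1)^2}{(k+1)^2(n+2-k)^2}\prod_{j=2}^i\frac{\nu_j}{\nu_{n-i+j}}\le\frac{4n}{i^2}\prod_{j=2}^i\frac{\nu_j}{\nu_{n-i+j}} .
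\]
The product is at most $1$, which proves (iii). Since $j/(n-i+j)\le j/(2j-1)\le2/3$ and $M^N_{n+1-i}/M^N_n\le M_{n+1-i}/M_n$, we also get (iv).
\end{proof}

Recall that $\La^\ka g(0)=c_\ka\int(g(0)-g(y))|y|^{-2-\ka}\,dy$. Let $\La^\ka_Rg(0)$ denote the same integral over $|y|<R$.

\begin{lem}\label{l:cos}
Given $\delta>0$ and $R\ge1$, there is $k_0$ with the following property. Suppose that $n>k_0$, that $|\nabla^kF|\le1+1/k_0$ on $\{|y|\le k_0\}$ whenever $|k-n|\le k_0$, and that $g=\partial^n_eF$ satisfies $g(0)=1$. Then
\[
|\La_R^\ka g(0)-1|\le\delta+CR^{-\ka}.
\]
\end{lem}

\begin{proof}
Rotate so that $e=(1,0)$, and take a sequence of counterexamples with $k_0\to\infty$. Along a subsequence, $\partial_1^{n-k}F$ converges in $C^\infty_{loc}$ to some $g_k$, for each $k\ge0$. The limits satisfy
\[
g_0(0)=1,\qquad g_0=\partial_1^kg_k,\qquad |g_k|\le1,\qquad|\nabla^kg_0|\le1 .
\]
Let $\phi\in C_c^\infty$. If $\phi$ is supported in $\{\xi\cdot e'>1\}$ for a unit vector $e'$, then $\langle\hat g_0,\phi\rangle=\langle\widehat{\partial_{e'}^kg_0},(i\xi\cdot e')^{-k}\phi\rangle$. This tends to $0$ as $k\to\infty$, because the Fourier transform of the last test function tends to $0$ in $L^1$. If $\phi$ is supported in $\{|\xi_1|<1\}$, then likewise $\langle\hat g_0,\phi\rangle=\langle\hat g_k,(i\xi_1)^k\phi\rangle\to0$. So $\hat g_0$ is supported in $\{\pm e\}$. Since $|g_0|\le1=g_0(0)$, we get $g_0=\cos y_1$. But $\La^\ka_R\cos y_1$ equals $1+O(R^{-\ka})$ at the origin, a contradiction.
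\end{proof}

The next lemma is proved in the Appendix.

\begin{lem}\label{l:un}
Let $\theta$ be a solution with $[\theta(t)]\le K$.
\begin{enumerate}
\item[(i)] $|\theta(t,x)-\theta(t',x)|\le C(\ka,K)|t-t'|^{1-\ka}\langle x\rangle^{1-\ka}$ for $|t-t'|\le1$.
\item[(ii)] There is $c>0$ such that, if $t\|\nabla\theta(t)\|_\infty\le c$ for small $t$, then every solution with the same datum coincides with $\theta$ on their common interval.
\end{enumerate}
\end{lem}

\section{Pointwise estimates}\label{s:pt}

\subsection{Singular integrals under a barrier}
Let $(\gamma,\gamma')$ be either $(1-\ka,1-\ka/2)$ or $(1,1)$. Given a weight of exponent $P$, a number $A>0$ and an $\eta$-Lipschitz function $W\ge0$ on $\R^2$, define the barrier
\begin{equation}\label{bar}
B_n=A\,m_nW^{\gamma-n}\qquad(n\ge1).
\end{equation}
In this section constants may also depend on $P$.

\begin{lem}\label{l:key}
Let $f$ be smooth, with $[f]<\infty$ and bounded derivatives of each positive order. Suppose that $|\nabla^kf|\le B_k$ on $\{W>0\}$ for all $k\ge1$. Let $W_0=W(x_0)>0$, and assume that
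\begin{equation}\label{osc}
|f(x_0+z)-f(x_0)|\le AW_0^\gamma(1+|z|/W_0)^{\gamma'}\qquad(z\in\R^2).
\end{equation}
Let $n>\gamma'$, and put $\omega=\mu_n/W_0$ and $\zeta=\eta n/\mu_n$.
\begin{enumerate}
\item[(i)] There is $\eta_0=\eta_0(\ka,P)\in(0,1]$ such that, if $\zeta\le\eta_0$, then at $x_0$
\[
|\nabla^nR^\perp f|\le CB_n,\qquad|\nabla^n\La^\ka f|\le C\omega^\ka B_n .
\]
\item[(ii)] For each $\delta>0$ there is $n_*=n_*(\ka,P,\delta)$ such that, if $n\ge n_*$, $\zeta\le1/n_*$ and $\partial_e^nf(x_0)=B_n(x_0)$, then at $x_0$
\[
|\La^\ka\partial_e^nf-\omega^\ka B_n|\le\delta\omega^\ka B_n .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Set $F(y)=\omega^n\big(f(x_0+y/\omega)-f(x_0)\big)/B_n(x_0)$ and $g=\partial_e^nF$. We must estimate $R^\perp g(0)$ and $\La^\ka g(0)$. Since $W(x_0+y/\omega)\ge W_0(1-\zeta|y|/n)$,
\begin{equation}\label{Fk}
|\nabla^kF(y)|\le\frac{m_k\mu_n^{n-k}}{m_n}\Big(1-\frac{\zeta|y|}n\Big)^{-k}\qquad(k\ge1,\ \zeta|y|<n).
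\end{equation}
Let $R\ge1$ and suppose that $\zeta R\le1/2$. By \eqref{Fk}, \eqref{osc} and Lemma \ref{l:w}(i),
\begin{align}
|\nabla^{n-k}F(y)|&\le e^{Pk+k+1}&&(1\le k<n,\ |y|\le(k+1)R),\label{F1}\\
|F(y)|&\le e^{Pn}(1+4|y|/n)^{\gamma'}&&(y\in\R^2).\label{F2}
\end{align}
Also $|g|+|\nabla g|\le C$ for $|y|\le R$.

Let $\cK$ be the kernel of $R^\perp$ or of $\La^\ka$. It is analytic away from the origin and homogeneous of degree $-2-d$, with $d=0$ or $d=\ka$. Hence $|\partial_e^k\cK(y)|\le C^{k+1}k!\,|y|^{-2-d-k}$. We claim that there is $R_0$ such that
\begin{equation}\label{far}
\Big|\int_{|y|>R}\cK\,\partial_e^nF\,dy\Big|\le CR^{-d}\qquad\text{if }R\ge R_0\text{ and }\zeta R\le1/2 .
\end{equation}
The integral is understood as a limit over large discs.

To prove \eqref{far}, integrate by parts $n$ times, on shrinking exterior domains. At step $k$ we start from the integral of $\partial_e^{k-1}\cK\,\partial_e^{n-k+1}F$ over $|y|>kR$. We obtain a boundary term on $|y|=kR$, involving $\partial_e^{k-1}\cK\,\partial_e^{n-k}F$, and the integral of $\partial_e^k\cK\,\partial_e^{n-k}F$ over $|y|>kR$. There is no term at infinity, because $F$ grows sublinearly and its derivatives are bounded. If $k<n$, we set aside the annulus $kR<|y|<(k+1)R$ and pass to the next step.

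By \eqref{F1} and $k!\le k^k$, the boundary term and the annulus at step $k<n$ contribute at most $R^{-d}(C/R)^k$. By \eqref{F2} and $n-\gamma'\ge\ka/2$, the two terms at step $n$ contribute at most $R^{\gamma'-d}(C/R)^n$. Summing over $k$ proves \eqref{far}.

For (i), take $R=R_0$ and $\eta_0=1/(2R_0)$. The kernel of $R^\perp$ is odd, so in both cases the region $|y|<R$ contributes at most $C\int_{|y|<R}|\cK||g(y)-g(0)|\le C$. The rest is bounded by \eqref{far} and $|g(0)|\le1$.

For (ii), \eqref{far} gives $|\La^\ka g(0)-\La_R^\ka g(0)|\le CR^{-\ka}$. First choose $R$ large in terms of $\delta$. If $n_*$ is then large enough, $\zeta R\le1/2$, and Lemma \ref{l:cos} applies with $\delta/2$, by \eqref{Fk} and Lemma \ref{l:w}(ii).
\end{proof}

\subsection{First contact}\label{s:contact}
In Section \ref{s:two} we prove bounds $|\nabla^n\theta|<B_n$ on $\{W>0\}$, where $W$ has compact support and the data of \eqref{bar} depend on time. We work on a compact time interval and start at one endpoint, moving forward ($\varsigma=1$) or backward ($\varsigma=-1$). In each application the bounds hold at the starting time. They also hold on the whole interval for all sufficiently large $n$, and for $n=1$ if $\gamma=1$.

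For the remaining finitely many $n$, the barrier $B_n$ tends to infinity as $W\to0$. So if the bounds fail, there is a \emph{first contact}. This is a time at which $|\nabla^k\theta|\le B_k$ for all $k$, while $g=\partial_e^n\theta$ equals $\pm B_n$ at some point, for some $n$ and $e$. Differentiate $|g|/B_n$ along the particle path through that point, from the side of the starting time. By \eqref{geq},
\begin{equation}\label{contact}
\varsigma\,\D\log B_n\le\big(|\La^\ka g|+|\cN|\big)/B_n .
\end{equation}
Suppose that $\eta\le\eta_0/4$, that \eqref{osc} holds, and, if $\gamma=1$, that $|\nabla u|\le A$ at the point of contact. Then Lemma \ref{l:key}(i) applies at every order greater than $\gamma'$. With Lemma \ref{l:w}(iii) it gives
\begin{equation}\label{crude}
|\La^\ka g|\le C\omega^\ka B_n,\qquad|\cN|\le CAnW^{\gamma-1}B_n .
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{s:one}

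We may assume that $\theta_0$ is not constant. Let $b=\frac12\min(\ka,1-\ka)$ and define the envelope
\[
c_j^p=\sup_k2^{-b|j-k|}2^{k\si_p}\|\Delta_k\theta_0\|_p .
\]
Then $c^p_j\le2^{b|j-k|}c^p_k$ and $\|c^p\|_{\ell^q}\ls\|\theta_0\|_{\dot B^\si_{p,q}}$. Write $\ep=\ep_0$. By \eqref{tail}, there is $J$ such that $c_j^\infty\le\ep$ for $j\ge J$. We take $T=2^{-J\ka}$, and use the scaling $\theta\mapsto r^{\ka-1}\theta(r^\ka t,rx)$ to reduce to $J=0$ and $T=1$. Thus
\begin{equation}\label{env}
c_j^\infty\le\ep\max(1,2^{-bj}).
\end{equation}
If $\|\theta_0\|_{\dot B^{1-\ka}_{\infty,\infty}}<\ep_0$, every $J$ is admissible. This will give the last assertion of the theorem.

\subsection{Approximating sequence}
Let $\chi$ be a real Schwartz function with $\chi(0)=1$ and $\hat\chi$ supported in the unit disc. For $l\ge3$ put
\[
\theta_0^l=\chi(4^{-l}x)\,(S_l-S_{-l})\theta_0 .
\]
These are band-limited Schwartz functions, and they converge to $\theta_0$ locally uniformly modulo constants. For a fixed $C_0$ they satisfy $\|\Delta_j\theta_0^l\|_p\le\frac14C_0c^p_j2^{-j\si_p}$, and likewise with $\infty$ in place of $p$.

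Let $\theta^l$ be the classical solution with datum $\theta_0^l$. By the standard local theory, it is $C^1$ in time with values in every $W^{k,r}$, $1\le r\le\infty$, and it exists as long as $\|\nabla\theta^l\|_\infty+\|\nabla u^l\|_\infty$ stays bounded. In the next two subsections we drop the index $l$. All bounds are proved simultaneously for the given $p$ and for $p=\infty$.

\subsection{A priori bounds}

\begin{prop}\label{p:lp}
There is $\la_0=\la_0(\ka)\in(0,1/2]$ such that the following holds if $\ep$ is small. Let $\tau=\la_0(t+t_l)$, where $t_l\in(0,1]$ is small depending on $l$. Then $\theta$ exists on $[0,1]$, and for all $n\ge0$ and $j\in\Z$,
\begin{equation}\label{lp}
y_{n,j}:=\|\nabla^n\Delta_j\theta(t)\|_p\le Y_{n,j}:=C_0c_j^p2^{-j\si_p}M_n\tau^{-n/\ka}.
\end{equation}
\end{prop}

\begin{proof}
Since the datum is band-limited, $y_{n,j}\le Y_{n,j}/4$ at $t=0$ if $t_l$ is small. Fix $\bar n\ge1$. The supremum of $y_{n,j}/Y_{n,j}$ over $n\le\bar n$ and $j\in\Z$ is continuous in time, because the ratios tend to zero locally uniformly as $|j|\to\infty$. So it suffices to assume \eqref{lp} for $n\le\bar n$ on a time interval, and to deduce $y_{n,j}\le Y_{n,j}/2$ there.

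Let $1\le k\le\bar n$. Sum \eqref{lp} for $p=\infty$, using order $k-1$ when $\tau2^{j\ka}\le1$ and order $k$ otherwise. By \eqref{env},
\begin{equation}\label{linf}
\|\nabla^k\theta\|_\infty+\|\nabla^ku\|_\infty\ls\ep M_k\tau^{(1-\ka-k)/\ka}.
\end{equation}
In particular the solution cannot break down before $t=1$. Let $g=\partial_e^n\theta$. By \eqref{prod}, \eqref{linf} and Lemma \ref{l:w}(iii), we have $\|\Delta_j\cN\|_p\ls\ep n\tau^{-1}Y_{n,j}$. By \eqref{comm} and the choice of $b$,
\[
\|[\Delta_j,u\cdot\nabla]g\|_p\ls2^{j\ka}c_j^\infty Y_{n,j}\ls\ep(1+2^{j\ka})Y_{n,j}.
\]
Apply $\Delta_j$ to \eqref{geq} and use Lemma \ref{l:bern}. For almost every $t$ we get
\begin{equation}\label{ode}
y_{n,j}'+c2^{j\ka}y_{n,j}\le C\ep\,(1+2^{j\ka}+n/\tau)\,Y_{n,j}.
\end{equation}

For $n=0$ this gives $y_{0,j}\le(1/4+C\ep)Y_{0,j}$. Now let $n\ge1$. Bernstein's inequality gives
\[
y_{n,j}\le C2^jY_{n-1,j}\le C(\tau2^{j\ka}/n)^{1/\ka}Y_{n,j}.
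\]
This is at most $Y_{n,j}/4$ as long as $\tau2^{j\ka}\le c_1n$, for a small constant $c_1$. At later times $1\le n/\tau\le2^{j\ka}/c_1$. Since $Y_{n,j}'=-\la_0nY_{n,j}/(\ka\tau)$, it follows from \eqref{ode}, for small $\la_0$, that the ratio $Z=y_{n,j}/Y_{n,j}$ satisfies $Z'\le2^{j\ka}(-cZ/2+C\ep)$. Hence $Z\le1/4+C\ep\le1/2$.
\end{proof}

The case $n=0$, $p=\infty$ gives $[\theta(t)]\ls\|\theta_0\|_{\dot B^{1-\ka}_{\infty,\infty}}$. With \eqref{env} it also gives
\begin{equation}\label{hold}
|\theta(t,x+z)-\theta(t,x)|+|u(t,x+z)-u(t,x)|\ls\ep\,(|z|^{1-\ka}+|z|^{1-\ka/2}).
\end{equation}

\subsection{The sharp radius}
Put $V=(\ka\la t)^{1/\ka}$ and
\[
E_p(t)=\sum_jc_j^p\min\{t2^{j\ka},(t2^{j\ka})^{-1}\}.
\]
Then $E_p(t)\sim c^p_j$ when $t2^{j\ka}\sim1$. Moreover $|E_p'|\le E_p/t$, and $E_\infty\ls\ep$ on $(0,1]$. Let $n_p=3$ if $p<\infty$, and $n_\infty=1$. Then $n_p>\si_p+b$.

\begin{prop}\label{p:sharp}
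If $\ep$ is small in terms of $\ka$ and $\la$, then for $0<t\le1$ and $n\ge n_p$,
\begin{equation}\label{sharp}
\|\nabla^n\theta(t)\|_p+\|\nabla^nu(t)\|_p\le C(\ka,\la)\,E_p(t)M_nV^{\si_p-n}.
\end{equation}
\end{prop}

\begin{proof}
Sum \eqref{lp}, using order $0$ and Bernstein's inequality when $t2^{j\ka}\le1$, and order $n$ otherwise. This gives
\begin{equation}\label{rough}
\|\nabla^n\theta\|_p+\|\nabla^nu\|_p\le C^nE_p(t)M_nt^{(\si_p-n)/\ka}\qquad(n\ge n_p).
\end{equation}
Let $\delta=(1-\la)/4$, and let $n_0=n_0(\ka,\la)\ge10$ be large. We compare $\|\nabla^n\theta\|_p$ with
\[
B_n^p=KE_p(t)M_n^NV^{\si_p-n}.
\]
By \eqref{rough}, we can choose $K=K(\ka,n_0)$ so that $\|\nabla^n\theta\|_p<B^p_n$ for $n_p\le n\le n_0$. By \eqref{rough} and \eqref{tailmod}, the same holds for all large $n$. It also holds for all $n\ge n_p$ when $t$ is small, since \eqref{lp} gives $\|\nabla^n\theta\|_p\le C_l^nM_n$ on $[0,1]$.

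Suppose that there is a first time at which equality occurs, for the given exponent or for $\infty$. Call that exponent $p$. Then $g=\partial_e^n\theta$ satisfies $\|g\|_p=B_n^p$ for some $e$ and some $n>n_0$. Let $\Phi$ be the norming functional of $g$. Differentiating from the left,
\begin{equation}\label{lower}
\Phi(\partial_tg)\ge(B_n^p)'\ge-\frac{n+1}{\ka t}B_n^p=-\la(n+1)V^{-\ka}B_n^p .
\end{equation}

Let $\mu_n=M_n^N/M^N_{n-1}$ and $\omega=\mu_n/V$, and consider $F(y)=\omega^n\Phi(\theta(\cdot+y/\omega))/B_n^p$. By Lemma \ref{l:w}(ii), $F$ satisfies the hypotheses of Lemma \ref{l:cos} if $n_0$ is large. Also $\partial_e^nF\le1$ everywhere, so the region $|y|>R$ contributes a nonnegative amount to $\La^\ka\partial_e^nF(0)$. Since $\mu_n^\ka\ge n-2$, we obtain
\[
\Phi(\La^\ka g)\ge(1-\delta)\omega^\ka B_n^p\ge(1-\delta)(n-2)V^{-\ka}B_n^p .
\]

Next, $\|\nabla^ku\|_p\ls B_k^p$ for all $k\ge n_p$, and likewise for the exponent $\infty$. For $k=n_p$ this follows from \eqref{rough}. For larger $k$ it follows from $\|\nabla^ku\|_p^2\ls\|\nabla^{k-1}\theta\|_p\|\nabla^{k+1}\theta\|_p$. In each term of $\cN$, put the factor with fewer derivatives in $L^\infty$ and the other in $L^p$. Lemma \ref{l:w}(iii) gives $\|\cN\|_p\le CK\ep nV^{-\ka}B_n^p$.

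Since $\Phi(u\cdot\nabla g)=0$, \eqref{geq} and \eqref{lower} now imply
\[
(1-\delta)(n-2)\le\la(n+1)+CK\ep n .
\]
This is false if $n_0$ is large and $\ep$ is then small. So equality never occurs, and letting $N\to\infty$ proves \eqref{sharp}.
\end{proof}

\subsection{Passage to the limit}\label{s:lim}
Replace $\theta^l$ by $\theta^l(t,x+y^l(t))+c^l(t)$, where $\dot y^l=\int\varphi(x)u^l(t,x+y^l)\,dx$ and $y^l(0)=0$. Choose $c^l$ so that the normalization of Section \ref{s:not} holds and $\theta^l(0,0)=\theta_0(0)$. None of the bounds is affected.

By Lemma \ref{l:un}(i) and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $[0,1]\times\R^2$. The uniform bound on $[\theta^l]$ allows us to pass to the limit in $R^\perp\theta^l$ and $\La^\ka\theta^l$. The limit $\theta$ is a solution, and it satisfies \eqref{hold}, \eqref{sharp}, and \eqref{lp} with $n=0$. In particular,
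\begin{equation}\label{ap}
\|\nabla^n\theta(t)\|_\infty+\|\nabla^nu(t)\|_\infty\le C(\ka,\la)\,\ep M_nV^{1-\ka-n}\qquad(n\ge1,\ 0<t\le1).
\end{equation}
It is unique by Lemma \ref{l:un}(ii), and it extends to a maximal interval $[0,T^*)$.

At positive times $\theta$ is Lipschitz, so the construction can be restarted, with an existence time that is locally uniform on $(0,T^*)$. By uniqueness, for every compact $I\subset(0,T^*)$ there is $K$ such that
\begin{equation}\label{life}
\|\nabla^n\theta(t)\|_\infty\le K^nM_n\qquad(n\ge1,\ t\in I).
\end{equation}

We now prove \eqref{main}. If $t2^{j\ka}\le1$, then $\|e^{\la t\La^\ka}\Delta_j\theta\|_p\ls c_j^p2^{-j\si}$ by \eqref{lp}. Suppose that $t2^{j\ka}>1$. We use \eqref{sharp} with $\sqrt\la$ in place of $\la$, so that now $V^\ka=\ka\sqrt\la\,t$. Fix $Q\ge3$, and let constants depend on $\la$ and $Q$.

For $k\ge0$, let $2n$ be the even integer in $[k\ka+Q,k\ka+Q+2)$. The average of $(e\cdot\xi)^{2n}$ over unit vectors $e$ is $4^{-n}\binom{2n}n|\xi|^{2n}$, so $\|\Delta^n\theta\|_p\le(2n+1)\|\nabla^{2n}\theta\|_p$. By Stirling's formula, $(2n)!^{1/\ka}\ls(k+1)^C\ka^kk!$. Therefore
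\[
\frac{(\la t)^k}{k!}\|\La^{k\ka}\Delta_j\theta\|_p\ls\frac{(\la t)^k}{k!}2^{j(k\ka-2n)}\|\Delta^n\theta\|_p\ls(k+1)^C\la^{k/2}E_p(t)V^\si(2^jV)^{-Q}.
\]
Sum over $k$ and use $E_p(t)\ls c_j^p(2^jV)^b$. In both cases we obtain
\[
2^{j\si}\|e^{\la t\La^\ka}\Delta_j\theta(t)\|_p\ls c_j^p(1+t2^{j\ka})^{-(Q-3)/\ka}.
\]
Taking $Q=3+\beta$ gives \eqref{main}.

Finally, let $p,q<\infty$. By \eqref{lp} and dominated convergence, time continuity reduces to that of each block in $L^p$. The commutator bound above shows that $\D\Delta_j\theta$ is bounded in $L^p$ on $[0,1]$. Since $u$ is divergence free and grows sublinearly, $\|\Delta_j\theta(t)\|_p$ is continuous in $t$. Together with pointwise continuity, this gives continuity in $L^p$. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s:two}

We keep the normalization $T=1$ and fix a particle path $x(\cdot)$. We say that $\theta$ is \emph{uniformly $\cC^\nu$ on $I$} if there are $K,r>0$ such that
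\[
|\nabla^n\theta(t,x)|\le K^nm_n\qquad(n\ge1,\ t\in I,\ |x-x(t)|<r).
\]
By \eqref{life}, $\theta$ is uniformly $G^{1/\ka}$ on compact subsets of $(0,T^*)$. We first show that this property lets any local class propagate in both directions. We then give two conditions under which it holds down to $t=0$.

\subsection{Propagation in both directions}

\begin{prop}\label{p:both}
Let $I\subset[0,T^*)$ be a compact interval on which $\theta$ is uniformly $G^{1/\ka}$, and let $\nu$ be a weight. If $\theta(t_*)\in\cC^\nu$ near $x(t_*)$ for one $t_*\in I$, then $\theta$ is uniformly $\cC^\nu$ on $I$.
\end{prop}

\begin{proof}
Let $K$ and $r$ be as in the hypothesis. Since $[\theta(t)]$ is bounded on $I$, there is $K'\ge1$ such that, for $t\in I$, $|x-x(t)|\le r/2$ and all $z$,
\[
|\nabla u(t,x)|\le K',\qquad|\theta(t,x+z)-\theta(t,x)|\le K'|z| .
\]
Use the barrier \eqref{bar} with $\gamma=1$, $A=8K'$, the weight $\nu^N$, $\eta=\eta_0/4$, and
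\[
W=(H(t)-\eta|x-x(t)|)_+,\qquad H(t)=H_0e^{-L|t-t_*|}.
\]
If $H_0\le\eta r/2$ is small, independently of $N$, then $|\nabla^n\theta|<B_n$ at time $t_*$. Contact cannot occur at $n=1$, since $B_1=2K'$, nor at large $n$, by \eqref{tailmod}. Condition \eqref{osc} holds. If $0\in I$, all derivatives are continuous up to $t=0$ near $x(0)$. So we may start at $t=0$ when moving forward, and reach it by a limit when moving backward.

At a first contact, $Am_n^NW^{1-n}\le K^nn^{n/\ka}$. By Lemma \ref{l:w}(i) with $k=n$, and since $n\ge2$, this forces
\[
\omega\le C_1n^{1/\ka}.
\]
Here and below $C_1$ depends only on $\ka$, $P$, $K$ and $K'$. By \eqref{crude}, the right side of \eqref{contact} is therefore at most $C_1n$. On the other hand,
\[
\varsigma\D W\le-LH+K'\eta|x-x(t)|\le-(L-K')H,
\]
so the left side is at least $(n-1)(L-K')$. For large $L$, independent of $N$, there is no contact. Letting $N\to\infty$ gives $|\nabla^n\theta|\le Am_nW^{1-n}$ on $I$.
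\end{proof}

\subsection{Forward from the initial time}

\begin{prop}\label{p:for}
If $\theta_0\in G^{1/\ka}$ near $x(0)$, then $\theta$ is uniformly $G^{1/\ka}$ on $[0,t']$ for some $t'>0$.
\end{prop}

\begin{proof}
We first check that the data $\theta_0^l$ obey $G^{1/\ka}$ bounds near $x(0)$, uniformly in $l$. Constants may depend on $\theta_0$. Take a $G^{1/\ka}$ cutoff $\chi_0$, equal to $1$ near $x(0)$, such that $\chi_0\theta_0$ is globally $G^{1/\ka}$. Then $S_l(\chi_0\theta_0)$ obeys uniform bounds. The Gevrey regularity of $\psi$ gives $|\nabla^n\check\psi(y)|\le C^{n+1}e^{-c|y|^\ka}$. Hence, near $x(0)$,
\[
|\nabla^nS_l((1-\chi_0)\theta_0)|\le C^n2^{ln}e^{-c2^{l\ka}}\le C^nn!^{1/\ka}.
\]
Finally, for $n\ge1$ we have $|\nabla^nS_{-l}\theta_0|\le C^n$ and $|\nabla^n[\chi(4^{-l}x)]|\le C^n4^{-ln}$, while $|(S_l-S_{-l})\theta_0|\le C2^l$. The claim follows from the Leibniz rule.

Let $\theta^l$ be normalized as in Section \ref{s:lim}. By \eqref{linf} it obeys global $G^{1/\ka}$ bounds on $[0,1]$, depending on $l$, and its datum is analytic. By Proposition \ref{p:both} with $\nu\equiv1$, it obeys analytic bounds on compact subsets of $[0,1]\times\R^2$.

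Compare $\theta^l$ with the barrier \eqref{bar}, where $\gamma=1-\ka$, $m_n=M_n$, $\eta=\eta_0/4$ and
\[
W=(H_0-Lt-\eta|x-x(0)|)_+ .
\]
Choose $A\ge\sup_{l,t}[\theta^l(t)]$ large and $H_0\le\eta$ small, so that the bounds hold strictly at $t=0$ for all $l$. Then \eqref{osc} holds, and analyticity excludes contact at large $n$.

Let $U$ be a bound for all $|u^l|$ on $[0,1]\times\{|x-x(0)|\le1\}$. At a first contact, the left side of \eqref{contact} is at least $\ka n(L-U)/W$. By \eqref{crude} and $W\le1$, the right side is at most $C(1+A)nW^{-\ka}\le C(1+A)n/W$. So for large $L$, independent of $l$, there is no contact. Let $l\to\infty$ and use the continuity of $x(\cdot)$.
\end{proof}

\subsection{Backward to the initial time}
Increasing $\la$ only strengthens the theorems, so we may assume that $\la^{-2}\le(3/2)^{1-\ka}$. Define $\delta$ by $1/\la=1+8\delta$. In this subsection constants depend on $\ka$ and $\la$, and $V=(\ka\la t)^{1/\ka}$.

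\begin{prop}\label{p:back}
Let $\ep$ be small in terms of $\ka$ and $\la$. If $\rad(\theta(t_1),x(t_1))>t_1/\la$ for some $t_1\in(0,1]$, then $\theta$ is uniformly $G^{1/\ka}$ on $[0,t_2]$ for some $t_2>0$.
\end{prop}

\begin{proof}
\emph{Step 1: the barrier.} We use \eqref{bar} with
\[
\gamma=1-\ka,\qquad m_n=M_n^{N(t)},\quad N(t)=N_0t^{L'},\qquad W=(H-\eta|x-x(t)|)_+,\quad H=(\ka\rho)^{1/\ka}.
\]
The functions $\rho$, $\eta$ and $A$ of $t$ are given by
\[
\begin{array}{llll}
\rho=t/\la,&\eta=\eta_1(t/t_1)^b,&A=A_0t/t_2&\text{on }[t_2,t_1],\\[3pt]
\rho=t_2/\la-(1+4\delta)(t_2-t),&\eta=\eta(t_2),&A=A_0e^{L(t_2-t)/t_2}&\text{on }[0,t_2].
\end{array}
\]
Note that $\rho\ge4\delta t_2$. We work backward on $[t_0,t_1]$, where $0<t_0<t_2$ is arbitrary and $N_0$ is large in terms of $t_0$. Contact at large $n$ is excluded there by \eqref{ap} and \eqref{tailmod}.

We have $\mu_n/n\ge n^{1/\ka-1}/4$. So for each $\bar\eta$ there is $n(\bar\eta)\ge10/\delta$ with the following property. If $\eta\le\bar\eta$ and $n\ge n(\bar\eta)$, then Lemma \ref{l:key}(ii) applies at order $n$, and Lemma \ref{l:key}(i) applies at all orders at least $n/2$. Let $n_0=n(\eta_0/4)$.

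We take $A_0=C_2\ep$. The constants $C_2$, $L$ and $L'$ are chosen below and depend only on $\ka$ and $\la$, and $\ep$ is chosen after them. We take $C_2$ large enough that \eqref{hold} implies \eqref{osc}, and that $A_0$ exceeds the constant $C(\ka,\la)\ep$ in \eqref{ap}.

By hypothesis, $|\nabla^n\theta(t_1)|\le KM_nH(t_1)^{-n}$ on a neighborhood of $x(t_1)$, for some $K$. Choose $\eta_1\ge\eta_0$ so large that the disc about $x(t_1)$ of radius $H(t_1)/\eta_1$ lies in this neighborhood and has radius at most $1$. Then $H/\eta\le1$ at all times. Define $t_3$ by $\eta_1(t_3/t_1)^b=\eta_0/4$. We take $t_2<t_3$ so small that $|\nabla^n\theta|<B_n$ at time $t_1$.

\emph{Step 2: the dissipative term.} Consider a first contact, of order $n$. By \eqref{ap} and Lemma \ref{l:w}(i),
\[
(V/W)^{n-1+\ka}\le M_n/m_n\le(e^Pn^{1/\ka}/\mu_n)^n .
\]
Since $n^{1/\ka}/\mu_n\le4$, this gives $\omega^\ka\le Cn/t$. If $n>N$, then $\mu_n^\ka$ lies between $n^2/(4N)$ and $n^2/N=n+(n-N)n/N$. If $n\le N$, then $\mu_n^\ka\le n$. In both cases
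\[
\omega^\ka\le nW^{-\ka}+C_3(n-N)_+/t .
\]
On the other hand, $-\partial_t\log m_n\ge L'(n-N)_+/(\ka t)$. Take $L'=2C_3$. Whenever Lemma \ref{l:key}(ii) applies, \eqref{contact} then reduces to
\begin{equation}\label{red}
(n-1+\ka)\,\D\log W-A'/A\le(1+\delta)nW^{-\ka}+|\cN|/B_n .
\end{equation}

\emph{Step 3: no contact for $t\ge t_2$.} Here $W/V\le H/V\le(3/2)^{1/\ka-1}$. By \eqref{ap}, contact forces $A\le C\ep(3/2)^{n/\ka}$. Choose $C_2$ so large that this implies $n\ge n_0$. Decrease $t_2$ so that it also implies $n\ge n(\eta_1)$ when $t\ge t_3$. Then \eqref{red} holds.

In the $k$th term of $\cN$, let $i=\min(k,n+1-k)$. Estimate the factor with $i$ derivatives by \eqref{ap}. Estimate the other factor by $CB_{n+1-i}$, using the barrier or Lemma \ref{l:key}(i). By Lemma \ref{l:w}(iv),
\[
\frac{|\cN|}{B_n}\le C\ep V^{-\ka}\sum_{i\ge1}\frac n{i^2}\Big(\frac WV\,(2/3)^{1/\ka-1}\Big)^{i-1}\le C\ep nW^{-\ka}.
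\]
This bound does not involve the amplitude $A$, which may be very large.

Next, $\|\nabla u\|_\infty\le C\ep/t$, and $b+C\ep\le1/\ka-1$ for small $\ep$. Hence
\[
\D W\ge\frac H{\ka t}-\frac{b+C\ep}t(H-W)\ge\frac{W+\ka(H-W)}{\ka t}\ge\frac{W^{1-\ka}H^\ka}{\ka t}=(1+8\delta)W^{1-\ka}.
\]
Also $A'/A=1/t\le2W^{-\ka}$. So \eqref{red} gives $(n-1)(1+8\delta)-2\le(1+\delta+C\ep)n$. This is false for $n\ge10/\delta$ and small $\ep$.

\emph{Step 4: no contact for $t<t_2$.} Now $\eta\le\eta_0/4$, so \eqref{crude} holds. We have $A\le C_2e^L\ep$, which we may assume is at most $1$. By \eqref{hold} and $|x-x(t)|\le H/\eta\le1$,
\[
\D W\ge H'-C\ep\eta(H/\eta)^{1-\ka}\ge(1+3\delta)H^{1-\ka}.
\]

Suppose first that $n<n_0$. We may assume $N\ge n_0$. Then \eqref{contact} and \eqref{crude} give
\[
\ka H^{1-\ka}/W+L/t_2\le Cn_0W^{-\ka}.
\]
By Young's inequality the right side is at most $\ka H^{1-\ka}/W+C_4H^{-\ka}$. Since $H^\ka\ge4\delta\ka t_2$, this is impossible if $L>C_4/(4\delta\ka)$.

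If $n\ge n_0$, then $\D\log W\ge(1+3\delta)W^{-\ka}$ and $A'\le0$. So \eqref{red} and \eqref{crude} give $(n-1)(1+3\delta)\le(1+\delta+CA)n$. This is false for small $\ep$.

Thus there is no contact. Let $N_0\to\infty$, and then $t_0\to0$. We obtain
\[
|\nabla^n\theta|\le A_0e^LM_nW^{1-\ka-n}\qquad(0<t\le t_2).
\]
Since $H\ge(4\delta\ka t_2)^{1/\ka}$, these bounds are uniform on a disc of fixed radius about $x(t)$. They pass to the limit $t=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion is \eqref{life}. Let $\nu_n=o(n^{1/\ka-1})$, so that $(m_n/M_n)^{1/n}\to0$. By \eqref{life} and Proposition \ref{p:both}, the property ``$\theta(t)\in\cC^\nu$ near $x(t)$'' is independent of $t\in(0,T^*)$.

If it holds at $t=0$, then Proposition \ref{p:for} lets us apply Proposition \ref{p:both} on $[0,t']$, so it holds for $t>0$. If it holds for $t>0$, then $\rad(\theta(1),x(1))=\infty$. Proposition \ref{p:back} then lets us apply Proposition \ref{p:both} on $[0,t_2]$, so it holds at $t=0$.
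\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The lower bound is \eqref{ap}. If the upper bound failed at some time, Proposition \ref{p:back} would show that $\theta_0\in G^{1/\ka}$ near $x(0)$. When $q<\infty$, condition \eqref{tail} holds for every $\la<1$, and the solution does not depend on $\la$. This gives the limit.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:un}]
Constants may depend on $K$, unless they carry the subscript $\ka$. Let $\theta_r=\varphi_r*\theta$ be the mollification at scale $r\le1$, so that $|\theta_r-\theta|\ls r^{1-\ka}$. We have
\[
\varphi_r*(u\cdot\nabla\theta)(x)=\int\nabla\varphi_r(x-y)\cdot u(y)\,(\theta(y)-\theta(x))\,dy .
\]
Both this term and $\varphi_r*\La^\ka\theta$ are $O(r^{-\ka}\langle x\rangle^{1-\ka})$, and hence so is $\partial_t\theta_r$. Taking $r=|t-t'|$ proves (i).

For (ii), let $w=\langle x\rangle^{\ka-4}$. Write $\La^\ka=\La_1^\ka+\mathcal T$, where $\La_1^\ka$ is the part of the singular integral with increments of length less than $1$. We claim that $R^\perp$ and $\mathcal T$ are bounded on $L^2(w\,dx)$.

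Consider the annuli $\{2^k\le\langle x\rangle<2^{k+1}\}$. With the kernel $\cK(x-y)-\cK(-y)$, either operator maps $L^2$ of the $l$th annulus to $L^2$ of the $k$th with norm at most $C_\ka\min(2^{k-l},4^{k-l})$. For $|k-l|\le2$ this follows from $L^2$ boundedness, and otherwise from the size of the kernel. Since $w^{1/2}=\langle x\rangle^{-(2-\ka/2)}$ and $1<2-\ka/2<2$, Schur's test applies. The normalizing constants are bounded linear functionals on $L^2(w\,dx)$. This proves the claim.

Moreover, $2f\La_1^\ka f\ge\La_1^\ka(f^2)$ as in \cite{CC}, and $|\La_1^\ka w|\ls w$. Hence $\int wf\La_1^\ka f\ge-C\int wf^2$.

Let $\tilde\theta$ be another solution with the same datum, with velocity $\tilde u$. The difference $f=\tilde\theta-\theta$ solves
\[
\partial_tf+\tilde u\cdot\nabla f+\La^\ka f=-R^\perp f\cdot\nabla\theta .
\]
Since $|\tilde u\cdot\nabla w|\ls w$, the quantity $\mathcal E=\int wf^2$ satisfies
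\[
\mathcal E'\le\big(C+C_\ka\|\nabla\theta\|_\infty\big)\mathcal E\qquad(t>0).
\]
By (i), $\mathcal E(t)\ls t^{2-2\ka}$. If $C_\ka c<2-2\ka$, then Gronwall's inequality from time $t_0$, with $t_0\to0$, gives $\mathcal E=0$.
\end{proof}

\end{document}
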